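# A Behrend-type barrier for the polynomial method on progressions of length four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p\ge5$ be prime, and let $\Lambda$ be the quadrilinear form that counts four-term progressions in $\mathbb F_p^n$ modulo $p$. The point masses of a progression-free set diagonalise $\Lambda$. For three-term progressions, the polynomial method shows that every diagonalising family of functions is exponentially smaller than $p^n$, and this is how the cap set problem was solved. We show that for four terms there is a diagonalising family of size
$$p^ne^{-C\sqrt n}.$$
Thus $\Lambda$ has full asymptotic subrank. No upper bound on the subrank of this tensor, whether by partition rank, analytic rank, geometric rank or any other rank, can give a power saving for $r_4(\mathbb F_p^n)$.

## 1. Introduction

**Notational convention.** A prime $p\ge5$ is fixed throughout. The letter $C$ stands for a constant depending only on $p$, whose value may change at each appearance. Constants that must keep their values are written $C_1,C_2,\dots$. Logarithms are natural.

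Write $r_k(N)$ and $r_k(\mathbb F_p^n)$ for the largest size of a subset of $\{1,\dots,N\}$, respectively $\mathbb F_p^n$, with no nontrivial $k$-term arithmetic progression. After Gowers's work [10], Green and Tao set out to obtain bounds for $r_4$ as good as those known for $r_3$. They treated the finite field model in [12], proved $r_4(N)\ll Ne^{-c\sqrt{\log\log N}}$ in [13], and reached $N(\log N)^{-c}$ in [14].

In the integers the two problems now have bounds of the same shape. Kelley and Meka [15] proved $r_3(N)\ll N\exp(-(\log N)^c)$, and a recent preprint of OpenAI [21] gives such a bound for every length. Behrend's construction [2] shows that this shape is correct.

In the finite field model a large gap remains. The polynomial method of Croot, Lev and Pach [7] and Ellenberg and Gijswijt [9] gives $r_3(\mathbb F_p^n)\le(p-c_p)^n$. It is a well-known open problem whether the same holds for $r_4$; see [11]. A natural line of attack is to replace the slice rank, in Tao's formulation [24] of the polynomial method, by a finer notion of rank. We show that this line cannot succeed.

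For $f_0,\dots,f_3:\mathbb F_p^n\to\mathbb F_p$, put
$$\Lambda(f_0,f_1,f_2,f_3):=\sum_{x,h\in\mathbb F_p^n}f_0(x)f_1(x+h)f_2(x+2h)f_3(x+3h)\in\mathbb F_p .$$

**Definition 1.1** (Progression-free systems). Functions $g_1,\dots,g_m:\mathbb F_p^n\to\mathbb F_p$ form a *progression-free system* if
$$\Lambda(g_a,g_b,g_c,g_d)=1_{a=b=c=d}$$
for all $a,b,c,d$. We write $\rho_4(\mathbb F_p^n)$ for the largest size of such a system. The quantity $\rho_3(\mathbb F_p^n)$ is defined in the same way from the trilinear form.

The point masses of a progression-free set form such a system, and the members of any system are linearly independent. Hence $r_k\le\rho_k\le p^n$. The slice rank argument uses nothing about a set beyond Definition 1.1, so it proves $\rho_3(\mathbb F_p^n)\le(p-c_p)^n$. For four terms the corresponding statement is false.

**Theorem 1.2** (Main theorem). *For every prime $p\ge5$ and every $n\ge1$,*
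$$\rho_4(\mathbb F_p^n)\ge p^ne^{-C\sqrt n}.$$

With $N=p^n$ this is $Ne^{-C\sqrt{\log N}}$, the shape of Behrend's bound. Restricting $\Lambda$ to the span of the system gives the following consequence at once.

**Corollary 1.3** (The barrier). *Let $R$ be a function on tensors of order four over $\mathbb F_p$, or over an extension field. Suppose that $R$ does not increase under restriction, and that its value on the unit diagonal tensor of size $m$ is at least $c_Rm$, where $c_R>0$. Then $R(\Lambda)\ge c_R\,p^ne^{-C\sqrt n}$.*

This covers the slice rank [24], the partition rank [20], the analytic rank [18], the geometric rank [17] and the $G$-stable rank [8]. It also covers every point of Strassen's asymptotic spectrum.

The scope of the result should be stated plainly. It does not improve any bound for $r_4(N)$ or $r_4(\mathbb F_p^n)$, and it does not decide whether a power saving holds. It concerns the unweighted form $\Lambda$ in characteristic $p$. It shows that a proof of a power saving must use more about a progression-free set than the fact that it diagonalises this form. The recent exponential bound in $\mathbb Z_4^n$ [26] is consistent with this: degenerate progressions are allowed there, so the form is not diagonal.

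The closest earlier work I know is as follows. Sawin and Tao [22] showed that the slice rank gives no saving for progressions of length at least eight. A lower bound for slice rank does not, however, bound the other ranks from below. Barriers for rank methods in the corners problem were found by Christandl, Fawzi, Ta and Zuiddam [4].

Our argument uses hashing into a Behrend set. This technique is due to Coppersmith and Winograd [6] and Strassen [23], and it was used for sum-free sets in [16, 19]. Christandl, Vrana and Zuiddam [5] extended it to tensors of higher order by weighting collisions according to their rank; see also [1]. Applying their bound requires control of a maximum-entropy distribution on the support of the tensor. Our support is the non-vanishing set of certain hypergeometric sums modulo $p$, and it has no simple description. The new point is a minimax argument that needs only two qualitative facts about this set.

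Here is an outline of the proof. The form $\Lambda$ kills four monomials whose degrees add to less than $2(p-1)n$. A typical monomial has degree $(p-1)n/2$, so four typical monomials lie exactly at this threshold. At the threshold the exponents must satisfy a linear equation over the integers in every coordinate, and this gives Behrend's construction something to act on. The outcome is a version of the theorem with four different families.

**Proposition 1.4** (Four families). *There is an $n_0=n_0(p)$ with the following property. If $n_0\mid n$, there are $m\ge p^ne^{-C\sqrt n}$ and functions $f_{i,a}:\mathbb F_p^n\to\mathbb F_p$, for $0\le i\le3$ and $1\le a\le m$, such that*
$$\Lambda(f_{0,a},f_{1,b},f_{2,c},f_{3,d})=1_{a=b=c=d}.$$

*Deduction of Theorem 1.2 from Proposition 1.4.* We merge the four families using three extra coordinates $(r,s,t)$. Put
$$e_i:=1_{r=i}1_{s=0}\quad(i=0,1),\qquad e_i:=1_{r=i}1_{t=0}\quad(i=2,3).$$
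Let $G$ be the group of permutations of $\{0,1,2,3\}\subset\mathbb F_p$ induced by affine maps of $\mathbb F_p$. For any map $\sigma:\{0,1,2,3\}\to\{0,1,2,3\}$, we claim that
$$\Lambda(e_{\sigma(0)},\dots,e_{\sigma(3)})=1_{\sigma\in G}.$$

The left side is a product of one factor for each coordinate. The $r$-factor is $1$ if $\sigma$ is affine and $0$ otherwise. If $\sigma$ is constant, one of the other two factors is $p^2=0$. If $\sigma$ is affine and nonconstant, then $\sigma\in G$. Each of the other two factors then imposes two independent linear conditions and equals $1$. This proves the claim.

Permuting the arguments of $\Lambda$ by an element of $G$ amounts to a linear change of the variables $(x,h)$. Consequently the functions $g_a:=\sum_if_{i,a}\otimes e_i$ satisfy
$$\Lambda(g_a,g_b,g_c,g_d)=|G|\,1_{a=b=c=d}.$$
Since $|G|$ divides $24$, it is invertible modulo $p$. Dividing each $f_{0,a}$ by $|G|$ gives a progression-free system in $\mathbb F_p^{n+3}$.

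Tensoring with a point mass shows that $\rho_4(\mathbb F_p^n)$ is nondecreasing in $n$. The theorem therefore follows for all $n$, after enlarging $C$. $\square$

## 2. General notation

Write $I=\{0,1,\dots,p-1\}\subset\mathbb Z$ and $p=2R+1$. We use $H$ for Shannon entropy, with the conventions $0\log0=0$ and $0^0=1$. If $X$ is uniform on $I$, set
$$\lambda:=H(X\mid X\bmod2)=\frac{R\log R+(R+1)\log(R+1)}p .$$

The *type* of a word is the empirical distribution of its letters. We use two standard facts about words of length $n\ge2$ over an alphabet of bounded size. There are at most $n^C$ types. The number of words of a given type $P$ lies between $n^{-C}e^{nH(P)}$ and $e^{nH(P)}$.

An *induced matching* in a hypergraph is a family of disjoint edges whose union contains no further edge.

## 3. The form $\Lambda$ on monomials

Let $L_i(x,h)=x+ih$. For $a=(a_0,\dots,a_3)\in I^4$, define
$$\kappa(a):=\sum_{x,h\in\mathbb F_p}\prod_{i=0}^3L_i(x,h)^{a_i},\qquad |a|:=\sum_ia_i.$$

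**Lemma 3.1** (The degree threshold). *If $|a|<2p-2$, then $\kappa(a)=0$. If $|a|=2p-2$, then $\kappa(a)$ is the coefficient of $x^{p-1}h^{p-1}$ in $\prod_iL_i^{a_i}$. The same description holds after any invertible linear change of $(x,h)$.*

*Proof.* The sum $\sum_{t\in\mathbb F_p}t^j$ equals $0$ for $0\le j<p-1$ and $-1$ for $j=p-1$. Every monomial of degree at most $2p-2$, other than $x^{p-1}h^{p-1}$, has an exponent below $p-1$. A change of variables does not alter the sum defining $\kappa$. $\square$

Put
$$S:=\{a\in I^4:\ |a|=2p-2,\ \kappa(a)\ne0\}.$$
Suppose $p\mid n$, and let $W\subset I^n$ be the set of words of uniform type. Define a hypergraph $\mathcal H_n$ whose vertex set consists of four disjoint copies of $W$. A quadruple $(w_0,\dots,w_3)$ is an edge if each of its $n$ columns lies in $S$.

**Theorem 3.2** (A large induced matching). *There is a multiple $n_0$ of $p$ such that, whenever $n_0\mid n$, the hypergraph $\mathcal H_n$ has an induced matching of size at least $p^ne^{-C\sqrt n}$.*

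*Proof that Theorem 3.2 implies Proposition 1.4.* For $w\in W$, let $x^w$ be the monomial with exponent vector $w$. The value $\Lambda(x^{w_0},\dots,x^{w_3})$ is the product of $\kappa$ over the columns of $(w_0,\dots,w_3)$.

Since the words have uniform type, the column sums average exactly $2p-2$. By Lemma 3.1, a nonzero product requires every column sum to be at least $2p-2$, and hence equal to it. So the product is nonzero exactly on the edges of $\mathcal H_n$.

Take the monomials belonging to an induced matching, and rescale those in the first part so that the nonzero values become $1$. $\square$

## 4. The support of the form

We need two facts about $S$: certain matrices built from $\kappa$ are invertible, and their zeros are isolated.

Fix a pairing $\{i,j\},\{k,l\}$ of $\{0,1,2,3\}$. For $0\le s\le2p-2$, let $K_s$ be the matrix with entries $\kappa(a)$ indexed as follows. Its rows are the pairs $(a_i,a_j)\in I^2$ with sum $s$, in increasing order of $a_i$. Its columns are the pairs $(a_k,a_l)\in I^2$ with sum $2p-2-s$, in increasing order of $a_k$. It is square, of size $p-|s-p+1|$.

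**Lemma 4.1** (Invertibility). *Each $K_s$ is invertible over $\mathbb F_p$.*

*Proof.* The forms $L_i,L_j$ are independent, so the functions $L_i^{a_i}L_j^{a_j}$ form a basis for the functions on $\mathbb F_p^2$. So do the functions $L_k^{a_k}L_l^{a_l}$. The pairing $(F,F')\mapsto\sum FF'$ is nondegenerate, so the full $p^2\times p^2$ matrix $(\kappa(a))$ is invertible.

Order its rows by increasing degree and its columns by decreasing degree. By Lemma 3.1 it is then block triangular, with diagonal blocks $K_s$. $\square$

**Lemma 4.2** (Zeros are isolated). *No row or column of $K_s$ contains two consecutive zeros.*

*Proof.* By symmetry it suffices to treat a column, say $(a_k,a_l)=(c,d)$. Put $D=c+d$, and use $L_i,L_j$ as coordinates. The four forms are pairwise independent, so both coefficients of $L_k$ and both coefficients of $L_l$ are nonzero.

By Lemma 3.1, up to a common nonzero factor, the entries of the column are the coefficients $g_r$ of
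$$g(t)=(t+\gamma)^c(t+\gamma')^d$$
for some $\gamma,\gamma'\ne0$. Here $r=p-1-a_i$ runs over the interval
$$J=[\max(0,D-p+1),\ \min(D,p-1)].$$

Compare coefficients of $t^r$ in the identity
$$(t+\gamma)(t+\gamma')g'=(Dt+c\gamma'+d\gamma)g.$$
This gives, for some scalars $b_r$,
$$\gamma\gamma'(r+1)g_{r+1}+b_rg_r=(D-r+1)g_{r-1}.$$

If $r-1,r+1\in J$, then $r+1$ and $D-r+1$ both lie in $[2,p-1]$, so both are nonzero modulo $p$. Two consecutive zeros therefore propagate in both directions through $J$. The whole column would vanish, contradicting Lemma 4.1. $\square$

Let $\mathcal P$ be the polytope of probability distributions on $S$ whose four marginals are uniform on $I$. For $P\in\mathcal P$, we write $X=(X_0,\dots,X_3)$ for a sample from $P$.

**Proposition 4.3** (A distribution of large entropy). *For each pairing $\{i,j\},\{k,l\}$ there is a $P\in\mathcal P$ under which $(X_i,X_j)$ and $(X_k,X_l)$ are each uniform on $I^2$, and*
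$$H(P)>\log p+2\lambda.$$

*Proof.* We first construct a real doubly stochastic matrix supported on the nonzero entries of each $K_s$.

Suppose $K_s$ has size $2r$. Group its rows, and also its columns, into consecutive pairs. By Lemma 4.2, each resulting $2\times2$ block has a diagonal or an antidiagonal free of zeros. Choose one in each block and give its two entries weight $1/r$.

Suppose instead that $K_s$ has size $2r+1$. The submatrix on odd-numbered rows and columns has size $r+1$, and it cannot vanish because $K_s$ is invertible. Give one of its nonzero entries weight $1$. The other rows and columns fall into consecutive pairs, which we treat as before.

In either case the entropies of the rows add to $2r\log r$. Dividing all the weights by $p^2$ gives a distribution $P$ on $S$ with the required pair marginals. The sizes of the $K_s$ are $1,\dots,p-1,p,p-1,\dots,1$, so
$$H(P)=2\log p+\frac{\Sigma}{p^2},\qquad \Sigma:=8\sum_{r=1}^{R-1}r\log r+6R\log R.$$

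Let $\eta=\log p-\lambda$, which is the entropy of a coin of bias $R/p$. We must show that $\log p-\Sigma/p^2<2\eta$. The trapezium rule for the convex function $t\log t$ on $[1,R]$ gives
$$\Sigma\ge2Rp\log R-2(R^2-1).$$
Also
$$\log\frac pR\le\log2+\frac1{p-1},\qquad \frac{2(R^2-1)}{p^2}=\frac12-\frac1p-\frac3{2p^2}.$$
Combining these,
$$\log p-\frac\Sigma{p^2}\le\log\frac pR+\frac{\log R}p+\frac{2(R^2-1)}{p^2}\le\log2+\frac12+\frac{\log R}p .$$

For $p=5$, the right side is less than $1.333$, while $2\eta>1.346$.

For $p\ge7$, we have $\log R\le\log3+(R-3)/3<p/6$, so the right side is less than $1.36$. On the other hand $\eta$ increases with $p$, and $2\eta>1.365$ already at $p=7$. $\square$

## 5. Directions and an entropy inequality

A *direction* is a primitive vector $v\in\mathbb Z^4$, taken up to sign, with $\sum_iv_i=0$, with $\max_i|v_i|<p$, and with at least one zero entry. Call $v$ a *transposition* if its nonzero entries are one $+1$ and one $-1$.

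For $P\in\mathcal P$, consider the random line $X+\mathbb Qv$, and put
$$h_*(P):=\tfrac12\big(H(X)-\log p\big),\qquad h_v(P):=H(X+\mathbb Qv)-\log p.$$
These functions are continuous and concave. They are nonnegative, since the line determines $X_i$ whenever $v_i=0$.

In the next section we hash modulo a prime of size about $e^{\mu n}$. Roughly speaking, the edges of type $P$ still cover most vertices after hashing when $\mu$ is at most each of these quantities.

**Lemma 5.1** (Properties of $h_*$ and $h_v$). *Let $P\in\mathcal P$.*

1. *We have $h_*(P)<\log p$.*
2. *If $v$ is not a transposition, then $2h_*(P)-h_v(P)\le\lambda$.*
3. *If distinct directions $v,v'$ vanish in a common coordinate, then $h_v(P)+h_{v'}(P)\ge2h_*(P)$.*

*Proof.* The triple $(X_0,X_1,X_2)$ determines $X$ and never equals $(0,0,0)$. This gives (1).

In (2), the left side is $H(X\mid X+\mathbb Qv)$. Some entry of $v$ satisfies $|v_l|=r\ge2$. Integer points on a line differ by integer multiples of $v$, so the line determines $X_l\bmod r$. Also $X_l$ determines the point on the line. Hence the left side is at most $H(X_l\mid X_l\bmod r)$. For $r=2$ this equals $\lambda$. For $r\ge3$ it is at most $\log\lceil p/3\rceil\le\log R\le\lambda$.

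In (3), suppose $v_i=v_i'=0$. Each of the two lines determines $X_i$, and together they determine $X$. Now apply subadditivity of entropy conditionally on $X_i$. $\square$

Define
$$\mu:=\max_{P\in\mathcal P}\ \min\big(h_*(P),\ \min_vh_v(P)\big),$$
and let $P^*$ attain the maximum. The next result says that the constraints $h_v$ cannot be the only obstruction to increasing $\mu$.

**Proposition 5.2** (The minimax inequality). *There is a constant $\theta>0$ such that, for every $P\in\mathcal P$ and $\varepsilon>0$,*
$$\min_vh_v(P)\ge\mu-\varepsilon\quad\Longrightarrow\quad h_*(P)\le\mu+\varepsilon/\theta.$$

*Proof.* Consider the vectors that are dominated coordinatewise by $(h_*(P),(h_v(P))_v)$ for some $P\in\mathcal P$. By concavity they form a convex set. This set misses the open orthant in which all coordinates exceed $\mu$. A separating hyperplane gives nonnegative weights $\theta_*,\theta_v$, with sum $1$, such that
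$$\theta_*h_*(P)+\sum_v\theta_vh_v(P)\le\mu\qquad\text{for all }P\in\mathcal P. \tag{5.1}$$
It suffices to arrange that $\theta_*>0$, for we may then take $\theta=\theta_*$. Suppose therefore that $\theta_*=0$, and let $V=\{v:\theta_v>0\}$.

First suppose that two directions $v,v'\in V$ vanish in a common coordinate. Subtract $\tau=\min(\theta_v,\theta_{v'})$ from both of their weights, and set $\theta_*=2\tau$. By Lemma 5.1(3), inequality (5.1) is preserved, and we are done.

Now suppose that no two members of $V$ vanish in a common coordinate. Then there is a single pairing $\{i,j\},\{k,l\}$ such that every transposition in $V$ is supported on one of its two pairs. Let $P_1$ be the distribution that Proposition 4.3 gives for this pairing. We claim that $h_v(P_1)>\mu$ for every $v\in V$. This will contradict (5.1).

If $v\in V$ is a transposition, specifying the line $X+\mathbb Qv$ is equivalent to specifying the other pair of coordinates. That pair is uniform on $I^2$ under $P_1$. Hence $h_v(P_1)=\log p$, which exceeds $\mu$ by Lemma 5.1(1).

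If $v\in V$ is not a transposition, apply (5.1) at $P^*$. All the quantities there are at least $\mu$, so $h_v(P^*)=\mu$. Lemma 5.1(2) now gives
$$\mu\le2h_*(P^*)-h_v(P^*)\le\lambda.$$
On the other hand $h_*(P_1)>\lambda$, so the same lemma gives
$$h_v(P_1)\ge2h_*(P_1)-\lambda>\lambda\ge\mu.$$
This proves the claim. $\square$

## 6. Hashing

We now prove Theorem 3.2. The polytope $\mathcal P$ has rational vertices. Let $n_0$ be a multiple of $p$ that clears all their denominators, and let $n$ be a multiple of $n_0$.

We regard an edge of $\mathcal H_n$ as a word in $S^n$. Its type lies in $\mathcal P$, and every word in $S^n$ whose type lies in $\mathcal P$ is an edge.

Write $P^*$ as a convex combination of the vertices of $\mathcal P$, and round the weights to multiples of $n_0/n$ while keeping their sum equal to $1$. This produces a type $Q\in\mathcal P$ within $O(1/n)$ of $P^*$. Consequently
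$$h_*(Q),\ h_v(Q)\ \ge\ \mu-\frac{C\log n}{n}. \tag{6.1}$$

Choose a prime $M$ between $4p^2e^{\mu n}$ and $8p^2e^{\mu n}$, and let
$$\Pi:=\{z\in\mathbb F_M^4:\ z_0+z_1+z_2+z_3=0\}.$$
Pick $t\in\Pi$ and $\xi\in\mathbb F_M^n$ uniformly and independently. Give a vertex $w$ in the $i$th part the value
$$\phi_i(w):=t_i+\sum_{m=1}^n\xi_m(w_m-R).$$

For each edge $e$, the vector $\phi(e)$ of its four values lies in $\Pi$, because each column of $e$ sums to $4R$. Moreover $\phi(e)$ is uniform on $\Pi$ and independent of $\xi$. Call $e$ *aligned* if $\phi(e)$ is a multiple of $u:=(1,1,1,-3)$.

Two edges are *$v$-parallel* if their corresponding columns all differ by multiples of $v$. This is an equivalence relation, and we call its classes *$v$-classes*. All edges in a $v$-class have the same $i$th vertex whenever $v_i=0$.

**Lemma 6.1** (Alignment probabilities).

1. *An edge is aligned with probability $M^{-2}$.*
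2. *A $v$-class contains an aligned edge with probability at most $M^{-1}$.*
3. *Suppose that $e\ne e'$ share a vertex. Given that $e$ is aligned, $e'$ is aligned with probability $M^{-1}$ if they are $v$-parallel for some direction $v$, and with probability $M^{-2}$ otherwise.*

*Proof.* Part (1) holds because $\Pi$ has dimension three.

For (2), choose a nonzero linear functional on $\Pi$ that kills $u$ and $v$. Its value on $\phi(e)$ is constant over the class and is uniformly distributed. It must vanish if any edge of the class is aligned.

For (3), let the shared vertex lie in the $i$th part. The difference $\phi(e')-\phi(e)$ has $i$th coordinate zero, whereas $u_i\ne0$. So, given that $e$ is aligned, $e'$ is aligned exactly when this difference vanishes.

The difference is independent of $\phi(e)$, and it is uniform on the span of the column differences modulo $M$. Over $\mathbb Q$ this span has dimension one if the edges are $v$-parallel for some $v$, and dimension two otherwise. The dimension is unchanged modulo $M$, because all entries and $2\times2$ minors are smaller than $M$ in absolute value. $\square$

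*Proof of Theorem 3.2.* We proceed in three steps.

*Step 1: a large aligned matching.* Let $E$ be the set of edges of type $Q$, and write $h=h_*(Q)$. Then
$$n^{-C}p^ne^{2nh}\le|E|\le p^ne^{2nh}.$$
Permutations of the $n$ columns act transitively on $E$. So all vertices of a part lie in equally many edges of $E$, and all $v$-classes that meet $E$ contain equally many edges of $E$.

There are at least $n^{-C}p^n$ vertices in each part, and at least $n^{-C}p^ne^{nh_v(Q)}$ such classes. By (6.1), a given $e\in E$ therefore shares a vertex with at most $n^Ce^{2nh}$ edges of $E$. For each $v$, it is $v$-parallel to at most $n^Ce^{2nh}/M$ of them.

Mark each edge of $E$ independently with probability
$$\pi:=n^{-C_1}M^2e^{-2nh}.$$
By (6.1), this is at most $1$ when $C_1$ is large. Condition on $e$ being marked and aligned. By Lemma 6.1(3), the expected number of other marked aligned edges meeting $e$ is at most
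$$\pi\, n^Ce^{2nh}M^{-2}\le\tfrac12,$$
again when $C_1$ is large.

Let $\mathcal M$ be the set of marked aligned edges that meet no other marked aligned edge. It is a matching, and
$$\mathbb E|\mathcal M|\ge\tfrac12|E|\pi M^{-2}\ge n^{-C_2}p^n. \tag{6.2}$$

*Step 2: removing the thin types.* Put $\varepsilon=C_3(\log n)/n$. Call a type $P\in\mathcal P$ *thin* if $h_v(P)<\mu-\varepsilon$ for some direction $v$. For each thin type fix such a $v$, and an index $i$ with $v_i=0$. Call the $i$th vertex of every aligned edge of that type *spoilt*.

The edges of a thin type meet at most $p^ne^{n(\mu-\varepsilon)}$ classes in the chosen direction, and each class contributes at most one spoilt vertex. Let $Z$ be the number of spoilt vertices. By Lemma 6.1(2), if $C_3$ is large then
$$\mathbb EZ\le n^{C-C_3}p^n\le\tfrac14n^{-C_2}p^n. \tag{6.3}$$

Every type that is not thin satisfies $h_*(P)\le\mu+\varepsilon/\theta$, by Proposition 5.2. Let $Y$ be the number of aligned edges of such types. Lemma 6.1(1) gives
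$$\mathbb EY\le n^Cp^ne^{2n(\mu+\varepsilon/\theta)}M^{-2}\le n^{C_4}p^n. \tag{6.4}$$

By (6.2)–(6.4), we can fix the random choices so that
$$|\mathcal M|-Z-\tfrac14n^{-C_2-C_4}Y\ge\tfrac12n^{-C_2}p^n.$$
Delete from $\mathcal M$ all edges containing a spoilt vertex. The remaining matching $\mathcal M'$ has at least $|\mathcal M|-Z$ edges, so
$$|\mathcal M'|\ge n^{-C}p^n,\qquad Y\le n^C|\mathcal M'|. \tag{6.5}$$
An aligned edge contained in the union of $\mathcal M'$ cannot have thin type. Hence there are at most $Y$ such edges.

*Step 3: making the matching induced.* For $e\in\mathcal M'$, write $\phi(e)=\tau(e)u$. By Proposition A.1 there is a set $B\subset\mathbb F_M$ of density at least $e^{-C\sqrt n}$ in which
$$b_0+b_1+b_2=3b_3$$
has only constant solutions. Translates of $B$ have the same property. After translating $B$ suitably, the matching
$$\mathcal M'':=\{e\in\mathcal M':\tau(e)\in B\}$$
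has size at least $e^{-C\sqrt n}|\mathcal M'|$.

Let $f$ be any edge contained in the union of $\mathcal M''$. Then $\phi(f)=(b_0,b_1,b_2,-3b_3)$ with every $b_i\in B$. Since $\phi(f)\in\Pi$, the $b_i$ are equal, and so $f$ is aligned. Thus the union of $\mathcal M''$ contains at most $Y$ edges. In particular $Y\ge|\mathcal M''|$.

Each of these edges that is not in $\mathcal M''$ meets at least two members of $\mathcal M''$. Retain the members of $\mathcal M''$ independently with probability $\sigma=|\mathcal M''|/(2Y)$. For every unwanted edge all of whose vertices survive, delete one member that it meets. What remains is an induced matching, and its expected size is at least
$$\sigma|\mathcal M''|-\sigma^2Y=\frac{|\mathcal M''|^2}{4Y}.$$
By (6.5), this is at least $p^ne^{-C\sqrt n}$. This proves Theorem 3.2, and with it Proposition 1.4 and Theorem 1.2. $\square$

## Appendix A. Behrend's construction

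For completeness we give the form of Behrend's argument [2] used above.

**Proposition A.1.** *For every prime $M$ there is a set $B\subset\mathbb F_M$ with $|B|\ge Me^{-C\sqrt{\log M}}$ in which $b_0+b_1+b_2=3b_3$ implies $b_0=b_1=b_2=b_3$.*

*Proof.* For bounded $M$ a singleton suffices. Otherwise put
$$d=\lceil\sqrt{\log M}\rceil,\qquad D=\big\lfloor\tfrac13(M/3)^{1/d}\big\rfloor.$$
Some sphere centred at the origin contains at least
$$\frac{D^d}{dD^2}\ge Me^{-C\sqrt{\log M}}$$
points of $\{0,\dots,D-1\}^d$. Read these points as integers in base $3D$, and let $B$ be the resulting set.

All these integers are below $M/3$, so a solution modulo $M$ is a solution in $\mathbb Z$. No carries occur, so the digit vectors satisfy $y_0+y_1+y_2=3y_3$. Since they have equal norms,
$$\sum_{i=0}^2|y_i-y_3|^2=\sum_{i=0}^2|y_i|^2-3|y_3|^2=0.\qquad\square$$
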